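\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sra}{\twoheadrightarrow}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Merging Whitney disks]{Merging Whitney disks and the geometric filtrations of link concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conant, Schneiderman and Teichner showed that the graded quotients of the framed and twisted Whitney tower filtrations of links are finitely generated abelian groups, each the image of a group of trees. This paper gives a shorter, self-contained proof, including the order-raising theorems on which the result rests.

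One move, which merges two Whitney disks, cancels opposite trees of any shape, framed or twisted. One tower, built on the Borromean rings, yields both the framed and the twisted IHX relations. The reduction to simple trees, the two Whitney move IHX constructions, and the separate cancellation procedure for framed trees are no longer needed.
\end{abstract}

\keywords{Whitney towers, link concordance, trees, twisted Whitney disks, IHX relation}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Whitney tower} records an attempt to remove the intersections among surfaces in a $4$--manifold. Intersection points are paired by Whitney disks, the intersections of these disks are paired by further Whitney disks, and so on. Each point left unpaired determines a tree, as does each failure of a Whitney disk to be framed. Conant, Schneiderman and Teichner \cite{CST2} used Whitney towers to filter the set of links, and proved that the graded quotients are images of groups generated by these trees. We give a shorter proof, which starts from the elementary moves on surfaces in \cite{FQ} and quotes no result about Whitney towers.

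\subsection{The framed and twisted filtrations}
Fix $m\geq1$. Let $\bW_n$ be the set of framed, oriented $m$-component links in $S^3$ bounding immersed disks in $B^4$ that support a framed Whitney tower of order $n$ (see Section~\ref{sec:towers}). This gives a filtration
\begin{equation}\tag{$\bW$}
\dots\subseteq\bW_2\subseteq\bW_1\subseteq\bW_0 .
\end{equation}
The set $\W_n$ is obtained from $\bW_n$ by identifying links that cobound immersed annuli in $S^3\times I$ supporting a framed tower of order $n+1$. Twisted towers give $\bW_n^\infty$ and $\W_n^\infty$ in the same way; the symbol $\infty$ depicts a twist.

\begin{defn}\label{def:trees}
Trees are unitrivalent, with a cyclic order at each trivalent vertex and with leaves labeled from $\{1,\dots,m\}$. The \emph{order} counts trivalent vertices. \emph{Rooted} trees have one unlabeled univalent vertex and are written as iterated brackets $(I,J)$. We write $\bar J$ for $J$ with one cyclic order reversed.

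Gluing two roots gives a \emph{framed tree} $\langle I,J\rangle$, so that $\langle I,J\rangle=\langle J,I\rangle$ and $\langle (I,J),K\rangle=\langle I,(J,K)\rangle$. Labeling the root of $J$ by $\infty$ gives a \emph{twisted tree} $J^\infty$. The \emph{weight} of a framed tree is its order, and the weight of $J^\infty$ is twice the order of $J$.

A \emph{Jacobi triple} $J_1,J_2,J_3$ arises from a rooted tree $J$ with a distinguished leaf $*$ (possibly $J=*$) by substituting for $*$ the three brackets $(I_j,(I_{j+1},I_{j+2}))$, $j\in\Z/3$, where $I_1,I_2,I_3$ are rooted trees.
\end{defn}

\begin{defn}[\cite{CST2,ST}]\label{def:groups}
The abelian group $\cT_n$ is generated by the framed trees of order $n$, subject to the AS and IHX relations
\[
\langle\bar J,K\rangle=-\langle J,K\rangle,\qquad
\langle J_1,K\rangle+\langle J_2,K\rangle+\langle J_3,K\rangle=0 .
\]
For odd $n$, the group $\cT^\infty_n$ is the quotient of $\cT_n$ by the \emph{boundary twist} relations $\langle(i,J),J\rangle=0$. For even $n$, it is generated by all trees of weight $n$, subject to AS and IHX for framed trees and to the \emph{symmetry}, \emph{interior twist} and \emph{twisted IHX} relations
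\[
\bar J^\infty=J^\infty,\qquad 2J^\infty=\langle J,J\rangle,\qquad
J_1^\infty=J_2^\infty+J_3^\infty+\langle J_2,J_3\rangle .
\]
Here $J_1,J_2,J_3$ ranges over Jacobi triples; in the notation of \cite{CST2} it is $I,-H,X$.
\end{defn}

A \emph{connected sum} $L\#L'$ is formed from the split union by joining like-numbered components along arbitrary oriented bands. The link $-L$ is obtained by reversing the orientations of $S^3$ and of $L$. Our goal is the following result.

\begin{thm}[{\cite[Theorems 3 and 10]{CST2}}]\label{thm:main}
For every $n\geq0$, connected sum is well defined on $\W_n$ and makes it a finitely generated abelian group, and there is a surjective realization homomorphism
\[
R_n\colon\cT_n\sra\W_n .
\]
Links $L_1,L_2\in\bW_n$ are equal in $\W_n$ if and only if $L_1\#-L_2\in\bW_{n+1}$ for some, equivalently every, choice of bands. The same statements hold for $\bW^\infty_n$, $\W_n^\infty$ and $R_n^\infty\colon\cT_n^\infty\sra\W^\infty_n$.
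\end{thm}

As in \cite{CST2}, the corresponding statement for the grope filtration follows, since that filtration and its graded quotients coincide with $\bW_n$ and $\W_n$ by \cite{S1}.

\subsection{Raising the order}
The trees of weight $n$ in an order $n$ tower $\cW$ sum to an element $\tau_n(\cW)\in\cT_n$ in the framed case, and $\tau^\infty_n(\cW)\in\cT^\infty_n$ in the twisted case. The difficulty of Theorem~\ref{thm:main} lies in the next statement.

\begin{thm}[\cite{ST,CST2}]\label{thm:raise}
Suppose that surfaces $A$ in a simply connected $4$--manifold support a framed Whitney tower $\cW$ of order $n$ with $\tau_n(\cW)=0$. Then, after a homotopy rel boundary, $A$ supports a framed Whitney tower of order $n+1$. The same holds for twisted towers and $\tau^\infty_n$. The homotopy is regular, except in the twisted case with $n=0$, where it may have to change the normal Euler numbers of $A$.
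\end{thm}

We also recover the refinement in odd orders. For a framed tree $t$ of order $k-1$ and a leaf $\ell$ with label $i(\ell)$, write $t=\langle i(\ell),T_\ell\rangle$. Set
\[
\Delta(t)=\sum_\ell\langle i(\ell),(T_\ell,T_\ell)\rangle\in\cT_{2k-1},
\]
and let $\widetilde\cT_{2k-1}$ be the quotient of $\cT_{2k-1}$ by all $\Delta(t)$.

\begin{thm}[{\cite[Theorem 7 and Section 5]{CST2}}]\label{thm:odd}
For $n=2k-1$, the framed case of Theorem~\ref{thm:raise} requires only that $\tau_n(\cW)$ vanish in $\widetilde\cT_n$. Hence $R_n$ factors through $\widetilde\cT_n$.
\end{thm}

\subsection{Comparison with earlier proofs}
The proof of Theorem~\ref{thm:raise} in \cite{ST,CST2}, whose twisted part was published in \cite{CST3} (see also the survey \cite{S2}), uses five constructions:
\begin{enumerate}
\item[(a)] a tower on four spheres realizing the IHX relation \cite[Theorem 1]{CST1};
\item[(b)] the Whitney move IHX construction \cite[Lemma 7.2]{S1}, which reduces framed trees to \emph{simple} (left-normed) ones;
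\item[(c)] a procedure for canceling simple framed trees \cite[Lemma 15]{ST};
\item[(d)] a twisted version of (b) \cite[Section 4.2]{CST2}, which makes twisted trees simple and realizes the twisted IHX relation;
\item[(e)] a banding of Whitney disks, developed from \cite[10.8]{FQ}, which cancels simple twisted trees \cite[Section 4.1]{CST2}.
\end{enumerate}
The proof given here dispenses with (b), (c) and (d), by means of two observations. The first is that the banding move needs no hypothesis on the shape of the trees. It merges any two Whitney disks resting on the same pair of surfaces, and these surfaces may \emph{both} be the results of earlier merges. Applied once at each trivalent vertex, it cancels any pair of opposite trees (Proposition~\ref{prop:cancel}). The second is that one sphere in (a) can be taken to be unknotted and to meet the rest of the tower in just three points. Its exterior then serves as a satellite pattern, which produces the framed and twisted IHX relations together (Proposition~\ref{prop:relators}).

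The ideas behind Lemmas~\ref{lem:merge} and~\ref{lem:jacobi} are thus those of (e) and (a). We prove both in coordinates, so that framings and signs can be checked directly. Lemmas~\ref{lem:split} and~\ref{lem:move} are standard, and are also reproved. The formal deduction in Section~\ref{sec:realization} and the use of boundary twists in Section~\ref{sec:odd} follow \cite{CST2}. The injectivity results announced in \cite{CST2} are proved in its companion papers and are not considered here.

\section{Whitney towers}\label{sec:towers}
All manifolds are smooth and oriented, and corners are rounded without comment.

\subsection{Sheets and framings}
Let $A=A_1\cup\dots\cup A_m$ be compact connected surfaces, properly and generically immersed in a $4$--manifold $X$, with framed boundary. A \emph{Whitney tower} $\cW$ on $A$ is built by adding finitely many oriented Whitney disks, one at a time. The $A_i$ and these disks are the \emph{sheets} of $\cW$. Each new disk $W$ pairs two previously unpaired intersection points of opposite signs, its \emph{corners}, between two sheets, which may coincide. The two \emph{Whitney arcs} of $\partial W$ are embedded and avoid all other Whitney arcs and intersection points. The interior of $W$ is generically immersed. A Whitney disk lies \emph{above} a sheet if it has an arc on that sheet, or on a disk above that sheet.

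The \emph{first sheet} $S$ of $W$ is the one along which $\partial W$ runs from the negative corner to the positive one; the other is the \emph{second sheet} $T$. Near $\partial W$ there are coordinates $(x,y,u,v)$ in which
\begin{equation}\label{eq:model}
S=\alpha\times\R\times0,\qquad T=\beta\times0\times\R,\qquad W\subset\R^2\times0\times0 ,
\end{equation}
where $\alpha$ and $\beta$ are curves in the $(x,y)$-plane and $W$ lies between them. The \emph{Whitney section} over $\partial W$ is $\partial_u$. Up to homotopy, it is the normal field that is tangent to one of $S,T$ and normal to the other.

We equip every sheet with a generic section of its normal bundle, extending the Whitney section or the framing of $\partial A_i$. The signed number of zeros is the \emph{twisting} $\omega$ of the sheet, which is \emph{framed} if $\omega=0$. Pairs of zeros of opposite signs on one sheet can be created or removed at will. The coordinates \eqref{eq:model} extend along any embedded arc across $W$ that avoids the zeros, and over all of $W$ if $W$ is embedded and framed.

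\subsection{Intersection forests}
The sheet $A_i$ has the rooted tree $i$. A Whitney disk whose first and second sheets have trees $I$ and $J$ has the tree $(I,J)$. We write $W_J$ for a sheet with tree $J$.

\begin{defn}\label{def:forest}
A \emph{forest} is a finite multiset of signed trees. The forest $t(\cW)$ contains $\epsilon\langle I,J\rangle$ for each unpaired point of $W_I\cap W_J$ with sign $\epsilon$, and $\epsilon J^\infty$ for each zero on $W_J$ with sign $\epsilon$. Such a tree \emph{passes through} a Whitney disk $W$ if its point lies on $W$ or on a disk above $W$.

The tower is \emph{twisted of order $n$} if, for suitable sections, all its trees have weight at least $n$. It is \emph{framed of order $n$} if moreover none of them is twisted. The sum of the trees of weight $n$ is $\tau^\infty_n(\cW)$, respectively $\tau_n(\cW)$.
\end{defn}

In \cite{CST2}, twisted towers of odd order are required to be framed. Lemma~\ref{lem:frame} will show that this makes no difference to any of the theorems. Neither does the choice of orientation convention, since exchanging ``first'' and ``second'' only multiplies the invariants by $(-1)^n$.

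The \emph{mirror image} of a tower is obtained by reversing the orientations of $X$ and of all sheets. This changes the sign of every intersection point and zero, and so preserves first sheets. The mirror image therefore has forest $-t(\cW)$.

\subsection{Elementary moves}
We use the following moves from \cite[Chapters 1 and 2]{FQ}, along with the Whitney move.
\begin{itemize}
\item A \emph{finger move} of $W_I$ into $W_J$ creates two intersections, which can be paired by a framed disk $W_{(I,J)}$. This disk is \emph{clean}: it is embedded, and its interior meets nothing.
\item \emph{Pushing down} trades an intersection of a surface with a Whitney disk for two intersections with the first or second sheet of that disk. It is a finger move of the surface across the boundary of the disk.
\item An \emph{interior twist} adds to a sheet a self-intersection of sign $\pm1$ and changes $\omega$ by $\mp2$.
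\item A \emph{boundary twist} changes the twisting of a Whitney disk by either of $\pm1$, and creates one intersection with a chosen one of its two sheets.
\item \emph{Tubing} forms the oriented connected sum of two surfaces along an arc. It adds their twistings and creates no intersections.
\end{itemize}

\subsection{Splitting}
The \emph{features} of a sheet are the Whitney arcs, zeros and preimages of unpaired intersections in its interior. They are disjoint arcs and points, so they do not separate the sheet. A tower is \emph{split} if each Whitney disk has at most one feature.

\begin{lem}[compare {\cite[Lemma 13]{ST}, \cite[Section 2.9]{CST2}}]\label{lem:split}
Every Whitney tower can be split by finger moves, without changing its forest.
\end{lem}
\begin{proof}
If $W$ has several features, separate them by an arc in $W$ from $\alpha$ to $\beta$. Extend \eqref{eq:model} along this arc so that the section of $W$ is $\partial_u$. Pushing $\alpha$ along the arc and across $\beta$, for $u$ near $0$, is a finger move. It cuts $W$ into two Whitney disks, which inherit its tree, section and features. The only new features are Whitney arcs on sheets of lower order, so we can work from the highest order downward.
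\end{proof}

In a split tower, a tree $t$ passes through one Whitney disk for each of its trivalent vertices, and no other tree passes through these disks. Reversing the orientations of one of these disks and of all disks above it reverses exactly one cyclic order in $t$. It also changes the sign of $t$ if $t$ is framed, but not if $t$ is twisted. We call this \emph{reorienting}.

An unpaired point of $W_I\cap W_J$ singles out an edge of $\langle I,J\rangle$, the one where the roots were glued. The next lemma, applied repeatedly, moves the point to any other edge.

\begin{lem}[compare {\cite[Lemma 14]{ST}}]\label{lem:move}
In a split tower, a disk $W_{(I,J)}$ with an unpaired intersection with $W_K$ can be replaced by a disk $W_{(J,K)}$ with an unpaired intersection with $W_I$ of the same sign. The tower stays split, and of the remaining sheets only $W_J$ moves.
\end{lem}
\begin{proof}
In $\R^3\times\R$, let $D_j$ be the graph of a function $f_j$ on the plane $\{x_j=0\}\subset\R^3$, for $j\in\Z/3$. Let $g_j$ be the restriction of $f_{j-1}-f_{j+1}$ to the $x_j$-axis. Say that the three graphs have \emph{type $j$} if $g_j$ is a positive function times $x_j^2-1$ and the other two functions $g_{j\pm1}$ are positive. The only intersections are then two points of $D_{j+1}\cap D_{j+2}$. The region between these two graphs over the interval $[-1,1]$ of the $x_j$-axis is a framed Whitney disk, and it meets $D_j$ once, over the origin.

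By \eqref{eq:model}, a neighborhood of $W_{(I,J)}$ is the configuration of type $3$ with $(D_1,D_2,D_3)=(W_I,W_J,W_K)$ and
\[
f_1=1-x_3^2,\qquad f_2=x_3^2-1,\qquad f_3=0 .
\]
Change $f_2$ on a compact set so that it exceeds $f_1$ along the $x_3$-axis and is a positive function times $1-x_1^2$ along the $x_1$-axis. The result has type $1$, as required.

It remains to compare signs. The configurations of a given type form a convex set, and the cyclic permutation of coordinates preserves orientation and carries type $3$ to type $1$. So the two signs agree if the three planes are oriented symmetrically. Reversing any one $D_j$ changes both signs.
\end{proof}

\subsection{Parallel copies}\label{subsec:parallel}
Suppose that one sheet is replaced by several parallel copies, which are constant in the normal frame given by its section, away from the zeros. We can then copy the disks above it, working upward as follows.

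Suppose the first and second sheets of $W$ have $r$ and $s$ copies; an unchanged sheet counts as one copy. Whitney arcs are contractible and configuration spaces of the plane are connected. So near $\partial W$ we can arrange the copies to be $\alpha\times\R\times v_k$ and $\beta\times u_l\times\R$. All copies of the corners of $W$ are then paired by the $rs$ copies of $W$ with normal coordinates $(u_l,v_k)$.

Near a zero of the section $\nu$ of a sheet, the copies are the graphs of $\lambda\nu$ for distinct small $\lambda\in\mathbb C$, perturbed into general position. Each copy has a zero, and any two copies meet once, always with the sign of the original zero. Hence the forest changes by the rules
\begin{equation}\label{eq:expand}
\epsilon\langle I,J\rangle\mapsto\sum_{k,l}\epsilon\langle I_k,J_l\rangle,\qquad
\epsilon J^\infty\mapsto\sum_k\epsilon J_k^\infty+\sum_{k<l}\epsilon\langle J_k,J_l\rangle ,
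\end{equation}
where $I_k$ and $J_l$ are the trees of the copies of $W_I$ and $W_J$. In both applications below, the copies of the initial sheet become Whitney disks, and this determines all these trees.

\subsection{Local towers}\label{subsec:local}
A \emph{local tower} is a Whitney tower in $S^4$ on finitely many immersed spheres, labeled from $\{1,\dots,m\}$ with repetitions allowed. We \emph{add} it to $\cW$ by placing it in a small ball of $X\smallsetminus\cW$ and tubing each sphere to the $A_i$ with the same label. This adds its forest to $t(\cW)$ and changes $A$ by a homotopy. The homotopy can be taken to be regular if the spheres are framed, because an immersed $2$--sphere in $\R^4$ with normal Euler number zero is regularly homotopic to the standard one \cite{Sm}.

Every tree $t$ has a split local tower $\cP(t)$ with forest $\{+t,-t\}$ and one sphere for each leaf. Indeed, finger moves on disjoint standard spheres produce a clean framed $W_J$ for any $J$. For $t=\langle I,J\rangle$, make one more finger move of $W_I$ into $W_J$ and leave its two points unpaired. For $t=J^\infty$, create two opposite zeros on $W_J$. Then split.

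\section{The realization maps}\label{sec:realization}
Here we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:raise}. The argument is written for framed towers, and applies word for word to twisted ones.

\begin{lem}\label{lem:realize}
Every forest is the forest of a Whitney tower on $m$ disks in $B^4$.
\end{lem}
\begin{proof}
Given a signed tree $\epsilon t$, take a small ball around the corresponding point of $\cP(t)$. Working downward, enlarge it by a neighborhood of each Whitney disk that $\epsilon t$ passes through. The part of that disk still outside is an annulus without features, so each step attaches a collar to a solid torus in the boundary, and we still have a ball. The final ball contains a tower on disks, one for each leaf, with forest $\{\epsilon t\}$. (Its boundary is an iterated Bing double; compare \cite{C,CST3}.)

Take the boundary connected sum of these balls over the given forest, add $m$ trivial disks, and join the disks with each label into one by bands in the boundary.
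\end{proof}

\begin{lem}\label{lem:criterion}
Let $L_1$ bound an order $n$ tower $\cW_1$. A link $L_0\in\bW_n$ equals $L_1$ in $\W_n$ if and only if it bounds an order $n$ tower $\cW_0$ with $\tau_n(\cW_0)=\tau_n(\cW_1)$.
\end{lem}
\begin{proof}
If the links are equal in $\W_n$, attach the order $n+1$ tower in $S^3\times I$ to $\cW_1$. Conversely, form $S^3\times I$ as the interior connected sum of the balls containing $\cW_0$ and the mirror image of $\cW_1$, and tube corresponding disks together. The resulting annuli support an order $n$ tower with vanishing invariant, and Theorem~\ref{thm:raise} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g\in\cT_n$, let $R_n(g)$ be the class of any link bounding an order $n$ tower with invariant $g$. The two lemmas show that $R_n$ is well defined, and it is onto by the definition of $\bW_n$.

Suppose $[L]=R_n(g)$ and $[L']=R_n(g')$. By Lemma~\ref{lem:criterion}, $L$ and $L'$ bound towers with invariants $g$ and $g'$. Any $L\#L'$ bounds the union of these towers and the bands, in the boundary connected sum of the two balls. Thus $[L\#L']=R_n(g+g')$, whatever the bands and the representatives $L,L'$. So $\#$ is well defined and $R_n$ is an additive surjection, which makes $\W_n$ a finitely generated abelian group.

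Mirror images give $[-L]=-[L]$. Finally, $[L]=0$ if and only if $L$ bounds an order $n$ tower with invariant zero, and by Theorem~\ref{thm:raise} this holds if and only if $L\in\bW_{n+1}$. Apply this to $L=L_1\#-L_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:raise}}\label{sec:raise}
From now on $X$ is simply connected. We first show that opposite trees cancel, up to heavier trees, and then that all relations come from local towers. We keep the names $A$ and $\cW$ as they are modified.

\subsection{Merging Whitney disks}

\begin{lem}\label{lem:merge}
Let $W\neq W'$ be Whitney disks of $\cW$ with the same first sheet $S$ and the same second sheet $T$. After a regular homotopy of the sheets and the addition of auxiliary Whitney disks, $W$ and $W'$ can be replaced by a single Whitney disk, their boundary connected sum.

All trees of $t(\cW)$ are retained. Each new tree is heavier than some old tree passing through $W$, and is twisted only if that old tree is twisted.
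\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw (0.7,0)--(4.4,0) node[right]{$\alpha$};
\draw[domain=0.8:4.2,samples=80,smooth] plot (\x,{sin(180*(\x-1))});
\node at (4.35,-0.7){$\beta$};
\node at (1.5,0.4){$W$};
\node at (3.5,0.4){$W'$};
\node at (2.5,-0.72){$V$};
\fill (2.45,-0.3) circle (1.3pt) node[right]{$q$};
\draw[->] (2.45,-0.3)--(2.45,0.25) node[above]{$q'$};
\begin{scope}[xshift=5.2cm]
\draw (0.8,0)--(4.4,0) node[right]{$\alpha$};
\foreach \k in {1,2,3,4}{\fill (\k,0) circle (1.3pt) node[below]{$p_{\k}$};}
\draw[thick] (2.45,0.55)--(0.8,0.55) arc (90:270:0.55)--(2.45,-0.55);
\fill (2.45,0.55) circle (1.3pt);
\fill (2.45,-0.55) circle (1.3pt);
\node at (1.5,0.85){$U_q\cap S$};
\end{scope}
\end{tikzpicture}
\caption{Left: the plane $u=v=0$. Right: the sheet $S$.}
\label{fig:merge}
\end{figure}

\begin{proof}
\textbf{A disk between $W$ and $W'$.}
Let $p_1,p_2$ be the negative and positive corners of $W$, and $p_3,p_4$ those of $W'$. Disjoint interior arcs do not separate a sheet. So we can join the Whitney arcs of $W$ to those of $W'$, forming arcs $\alpha\subset S$ and $\beta\subset T$ that run through $p_1,p_2,p_3,p_4$ in this order, end just beyond $p_1$ and $p_4$, and avoid all other features. If $S=T$, choose them one after the other, disjoint in the domain.

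The parts of $\alpha$ and $\beta$ between $p_2$ and $p_3$ bound an immersed Whitney disk $V$, since $\pi_1X=1$. Frame $V$ by boundary twists, and embed it by pushing down its self-intersections. Then push $V$ down off the Whitney disks of $\cW$, starting with those of highest order. Now the interior of $V$ meets $\cW$ only in finitely many points $q$, all of which lie on $A$.

As $V$ is framed and embedded, there are coordinates \eqref{eq:model} on a neighborhood of $\alpha\cup\beta\cup V$. We take $\alpha$ in the $x$-axis and $\beta$ a graph crossing it at $p_k=(k,0)$, with $V$ in $y\leq0$ and the collars of $W,W'$ in $y\geq0$ (Figure~\ref{fig:merge}). Near each $q$ the surface $A$ is the fiber $q\times\R^2$, and we may assume that the $x$-coordinates $x_q$ are distinct.

\textbf{Cleaning $V$.}
Choose round disks $D_q$ about the origin of the $(u,v)$-plane, with small distinct radii $\delta_q$. Let $\gamma_q$ be the vertical segment from $q$ to a point $q'$ just above $\alpha$. Replace
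\[
q\times D_q\subset A\qquad\text{by}\qquad(\gamma_q\times\partial D_q)\cup(q'\times D_q).
\]
This finger move removes $q$ and creates the two intersections $(x_q,0,\pm\delta_q,0)$ with $S$.

Consider the $3$-dimensional slice $y=0$. There $S$ is the plane $v=0$, the sheet $T$ consists of the four lines $\{x=k,\ u=0\}$, and the finger is the circle $\{x=x_q,\ u^2+v^2=\delta_q^2\}$. With $\rho$ denoting distance from $\alpha$, put
\[
U_q=\{\,y=0,\quad \rho=\delta_q,\quad x\leq x_q,\quad v\geq0\,\}.
\]
This is the upper half of a tube around $\alpha$, closed off beyond $p_1$. It is a Whitney disk for the two new points. It is framed, because $\partial_y$ is normal to $U_q$ and to $S$ and tangent to the finger. Since the radii are distinct, $U_q$ misses the other fingers and the other disks of its kind. It also misses $V$, $W$ and $W'$, which lie in $u=v=0$.

The only interior intersections of $U_q$ are the two points $(1,0,0,\delta_q)$ and $(2,0,0,\delta_q)$ of $T$. Along the segment between them $U_q$ is parallel to $S$. So they are paired by the parallel copy $Z_q$ of $W$ at $(u,v)=(0,\delta_q)$, with the same Whitney section as $W$.

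Add all the $U_q$ and $Z_q$ to the tower, and copy the disks above $W$ as in Section~\ref{subsec:parallel}, keeping the originals. The copies miss $V$, since the originals do. The order of $U_q$ is one more than that of $S$, so the order of $Z_q$ is one more than that of $W$. By \eqref{eq:expand}, the new trees are as claimed.

\textbf{The Whitney move.}
Now $V$ is clean. Move $T$ by pulling $\beta$ across $V$ until it lies just above $\alpha$ and below the points $q'$, tapering the motion off within $|v|<\min_q\delta_q$. This avoids the fingers and the new disks, and it removes $p_2$ and $p_3$. The disks $W$ and $W'$ are now joined by a thin strip along $\alpha$, forming one Whitney disk for $p_1$ and $p_4$. Their orientations agree, since both boundaries run along $\alpha$ in the direction of increasing $x$. Their sections extend over the strip as $\partial_u$.
\end{proof}

\subsection{Geometric cancellation}

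\begin{prop}\label{prop:cancel}
Suppose $t(\cW)$ contains $+t$ and $-t$. After a regular homotopy of $A$, this pair can be replaced by trees heavier than $t$, all of which are framed if $t$ is framed.
\end{prop}
\begin{proof}
Split $\cW$, and let $p$ and $p'$ be the points giving $+t$ and $-t$. If $t$ is framed, use Lemma~\ref{lem:move} to make $p$ and $p'$ single out the same edge. Each trivalent vertex of $t$ now corresponds to two Whitney disks with the same rooted tree, one for $p$ and one for $p'$.

Merge these pairs by Lemma~\ref{lem:merge}, starting with those of lowest order. When the turn of a pair comes, its two first sheets are either the same surface $A_i$ or a pair that has already been merged. The same is true of its second sheets, so the lemma applies. Initially only $\pm t$ pass through the disks in question. By induction, every tree created is therefore heavier than $t$, and is framed if $t$ is.

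If $t$ is twisted, then $p$ and $p'$ are now opposite zeros on one sheet, and we remove them. If $t$ is framed, they are opposite intersections between the same two sheets. Pair them by a Whitney disk, and frame it by boundary twists. Its order exceeds that of $t$, so all of its intersections give heavier trees.
\end{proof}

\subsection{The Jacobi tower}

\begin{lem}\label{lem:jacobi}
There is a framed Whitney tower on four spheres $a_1,a_2,a_3,c$ in $S^4$ such that $c$ is embedded and unknotted, and meets the rest of the tower in exactly three points. These are the only unpaired intersections. They have the same sign, and lie on Whitney disks with trees $(j,(j+1,j+2))$, $j\in\Z/3$.
\end{lem}
\begin{proof}
The elliptical disks
\[
F_j=\{x_j=0,\ \ x_{j+1}^2+x_{j+2}^2/4\leq1\}\subset\R^3\subset S^3
\]
are bounded by the Borromean rings $C_j=\partial F_j$. Put $r=2/\sqrt5$, and let $E'\subset\Int E$ be round balls centered at $(r,r,r)$, with radii slightly larger than $r$. Each meets the plane $x_j=0$ in a small disk, which lies in the open positive quadrant and is centered on $C_j$.

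Let $Q=S^3\smallsetminus\Int E'$, and regard $S^4$ as the double of the $4$--ball $Q\times[0,4]$. We call the last coordinate time. The sphere $a_j$ is the double of the disk $(C_j\cap Q)\times[0,4]$. The sphere $c$ is the graph of a function $\partial E\to(0,4)$ that equals $j$ near the circle $\partial E\cap\{x_j=0\}$, for $j=1,2,3$. It is unknotted, since it bounds the graph of an extension over the ball $S^3\smallsetminus\Int E$. All four spheres are embedded, hence framed.

The $a_j$ are disjoint, and $c$ meets $a_j$ in two points, which are paired by
\[
U_j=(F_j\smallsetminus\Int E)\times\{j\}.
\]
The interior of $U_j$ meets only $a_{j+1}$, at the points $\pm1$ of the $x_{j+2}$-axis. These are paired by
\[
H_j=(F_{j+1}\cap\{x_j\leq0\})\times\{j\}.
\]
The interior of $H_j$ meets only $a_{j+2}$, at the point $-1$ of the $x_j$-axis. Disks with different indices lie at different times, so they are disjoint. The time direction is normal to each disk, tangent to one of its sheets and normal to the other, so all six disks are framed.

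We have a split tower with the three trees $\langle((c,j),j+1),j+2\rangle$. Orient the $C_j$ symmetrically. The cyclic permutation of coordinates, followed by a time translation, carries a neighborhood of $U_j\cup H_j$ to one of $U_{j+1}\cup H_{j+1}$ and preserves all orientations. So the three signs agree. Two applications of Lemma~\ref{lem:move} to each tree bring it to the form $\langle c,(j,(j+1,j+2))\rangle$, without moving $c$.
\end{proof}

\subsection{Realizing the relations}
Let $\cF_n$ be the free abelian group on the trees of weight $n$.

\begin{prop}\label{prop:relators}
Every element of the kernel of $\cF_n\to\cT^\infty_n$ is the sum of the weight $n$ trees of a local twisted tower of order $n$. For a combination of AS and IHX relators, the tower can be chosen to be framed.
\end{prop}
\begin{proof}
By taking disjoint unions and mirror images, it suffices to treat the defining relators.

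\textbf{AS and symmetry.} Reorient the tree $-t$ in $\cP(t)$.

\textbf{Interior and boundary twists.} An interior twist on a clean framed $W_J$ gives $\langle J,J\rangle-2J^\infty$. A boundary twist of a clean framed $W_{(i,J)}$ into $W_J$ gives $\pm\langle(i,J),J\rangle$ and the heavier tree $\pm(i,J)^\infty$.

\textbf{IHX and twisted IHX.} Let the Jacobi triple $J_1,J_2,J_3$ come from $J$ and $I_1,I_2,I_3$ as in Definition~\ref{def:trees}. Let $t$ be either $\langle J,K\rangle$ or $J^\infty$. In $\cP(t)$, cut the sphere of the leaf $*$ down to a small disk $D$ around the feature belonging to $+t$, and discard the Whitney disks above the part removed. What remains has forest $\{+t\}$, and $D$ has a free boundary circle, framed by its section.

Replace $D$ by three parallel copies, and copy the disks above it as in Section~\ref{subsec:parallel}. Remove a thin neighborhood $N=S^1\times B^3$ of $\partial D$ containing the three free circles, with product structure given by the framing. The copies of $D$ now end on coherently oriented circles $S^1\times\{z_j\}\subset\partial N$, along which their sections are constant.

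The exterior of the unknotted sphere $c$ in Lemma~\ref{lem:jacobi} is also $S^1\times B^3$. The rest of that tower meets its boundary in three meridians $S^1\times\{z_j\}$ of $c$. They are coherently oriented, because the three signs agree. The sections along them can be taken to be constant, because they extend without zeros over normal disks of $c$. Put this exterior in the place of $N$ by a product diffeomorphism, reflecting $S^1$ or $B^3$ as needed to match the orientations of the sheets and of the ambient manifold.

The ambient manifold is still $S^4$, and the $j$th copy of $D$ has been completed to a Whitney disk with tree $(j,(j+1,j+2))$ on the spheres $a_1,a_2,a_3$. No unpaired points or zeros have been added. Finally, tube each $a_j$ to a clean framed sheet $W_{I_j}$ built on new spheres, as in \cite{CST1,ST}. By \eqref{eq:expand}, the resulting local tower has forest
\[
\sum_j\langle J_j,K\rangle\qquad\text{or}\qquad
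\sum_jJ_j^\infty+\sum_{j<l}\langle J_j,J_l\rangle .
\]
The first is the IHX relator. The second is the six-term relator of \cite[Section 2.7]{CST2}. Subtracting from it the IHX relator $\sum_j\langle J_j,J_1\rangle$, and adding the interior twist relator $\langle J_1,J_1\rangle-2J_1^\infty$, leaves the twisted IHX relator
\[
-J_1^\infty+J_2^\infty+J_3^\infty+\langle J_2,J_3\rangle .\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{cor}\label{cor:exchange}
Let $f\subseteq t(\cW)$ and $f'$ be forests of weight $n$ trees with the same sum in $\cT_n^\infty$. After a homotopy of $A$ rel boundary, $f$ can be replaced by $f'$ together with heavier trees. If $f$ and $f'$ consist of framed trees and have the same sum in $\cT_n$, then no twisted trees are created. The homotopy is regular in that case, and also whenever $n>0$.
\end{cor}
\begin{proof}
Adding towers $\cP(t)$ adjoins both $f'$ and $-f'$ to the forest. By Proposition~\ref{prop:relators}, we can add a further local tower of order $n$ whose weight $n$ trees, together with $f$ and $-f'$, sum to zero in $\cF_n$. These trees then fall into opposite pairs, which we remove one pair at a time by Proposition~\ref{prop:cancel}. The only unframed spheres that can occur come from the interior twist relator with $n=0$.
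\end{proof}

Theorem~\ref{thm:raise} is the case where $f$ consists of all trees of weight $n$ in $t(\cW)$ and $f'$ is empty. \qed

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}
No further geometric construction is needed. Let $\sL'$ be the abelian group generated by rooted trees, with relations $\bar J=-J$ and $J_1+J_2+J_3=0$ for Jacobi triples. By Definition~\ref{def:groups}, $J\mapsto J^\infty$ defines a homomorphism
\begin{equation}\label{eq:hom}
(\text{order $r$ part of }\sL')\longrightarrow\cT^\infty_{2r}/(\text{framed trees}).
\end{equation}

\begin{lem}\label{lem:frame}
Suppose all twisted trees of $\cW$ have weight at least $2k$, where $k\geq1$. After a regular homotopy of $A$, they can be replaced by framed trees of order at least $2k$ and trees $\pm\langle(i,J),J\rangle$ of order $2k-1$.
\end{lem}
\begin{proof}
In positive orders $\sL'$ is spanned by the brackets $(i,J)$, by repeated use of $((I,I'),J)=(I,(I',J))-(I',(I,J))$. For $r=k,\dots,2k-1$ in turn, use \eqref{eq:hom} and Corollary~\ref{cor:exchange} to replace the twisted trees of weight $2r$ by trees $\pm(i,J)^\infty$, framed trees of order $2r$, and heavier trees. Then trade each of these trees $\pm(i,J)^\infty$ for $\pm\langle(i,J),J\rangle$, of order $2r-1$, by a boundary twist. The zeros left at the end lie on Whitney disks of order at least $2k$. Removing them by boundary twists creates only trees of order at least $2k$.
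\end{proof}

In particular, a twisted tower of order $2k-1$ can be made into a framed tower of the same order, without changing $\tau^\infty_{2k-1}$. This justifies the comment after Definition~\ref{def:forest}.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For a framed tree $t$ of order $k-1$ we have the well-known identity (compare \cite{L})
\[
\sum_\ell(i(\ell),T_\ell)=0\in\sL' .
\]
For $k=1$ it is antisymmetry. Otherwise, write $t=\langle I,(J,K)\rangle$ at each trivalent vertex and add up the relations $(I,(J,K))+(J,(K,I))+(K,(I,J))=0$. The two terms belonging to each internal edge cancel by antisymmetry, and the terms belonging to the leaves remain.

By \eqref{eq:hom} and Corollary~\ref{cor:exchange} with $f$ empty, we can therefore add to $t(\cW)$ the trees $(i(\ell),T_\ell)^\infty$, along with framed trees of order $2k$ and heavier trees. Boundary twists turn the former into the trees $\pm\langle(i(\ell),T_\ell),T_\ell\rangle$. Each of these equals its own negative by AS, so they sum to $\Delta(t)$. Lemma~\ref{lem:frame} removes the remaining twisted trees, which have weight at least $2k+2$, and creates only trees of order greater than $2k$.

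Thus a framed tower of order $2k-1$ can be modified so that its invariant changes by any $\Delta(t)$. If $\tau_{2k-1}(\cW)$ vanishes in $\widetilde\cT_{2k-1}$, we can make it vanish in $\cT_{2k-1}$ and apply Theorem~\ref{thm:raise}. In particular, a link representing $R_{2k-1}(\Delta(t))$ lies in $\bW_{2k}$, so $R_{2k-1}(\Delta(t))=0$.
\end{proof}

\end{document}
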